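\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\def\pr{\noindent{\bf Proof: }}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Fp{{\mathbb F}_p}
\def\pl{{\mathbb P}^1}
\def\I{{\cal I}(r,s)}
\def\O{{\cal O}}
\begin{document}
\begin{center}
{\LARGE\bf Integrable resonant saddles in\\[4pt] Lotka-Volterra foliations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all the families of Lotka-Volterra equations with an integrable
saddle at the origin, for a resonance of arbitrary order. They are the family with a
third invariant line and the families given by the monodromy of one of the axes.
Hence the conjecture of Christopher and Rousseau holds for every resonance with at
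most finitely many exceptions, and we bound their number by a
polynomial in the order of the resonance. The proof combines a first Melnikov
function with a complete factorization, modulo a prime, of infinitely many
saddle values.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Consider the differential equation
\begin{equation}
\label{lv}
\dot x=x(s+ax+by),\qquad \dot y=y(-r+cx+dy)
\end{equation}
in $\C^2$, where $r$ and $s$ are coprime positive integers. The origin is a
resonant saddle. It is called integrable if (\ref{lv}) has a non-constant
holomorphic first integral near it. To find the parameters for which this happens
is the resonant version of Poincar\'e's center problem, see \cite{zol}. For general
quadratic equations it was solved by Dulac \cite{dul} for the resonance $1:-1$ and
by Fronville, Sadovski and \.Zo\l\c adek \cite{fsz} for $1:-2$. The equation
(\ref{lv}) has only two essential parameters, and it has been the main testing
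ground for higher resonances.

The origin is integrable when
$$
\Delta=r\,ab-s\,cd+(s-r)\,ad
$$
vanishes, because then there is in general a third invariant line and a Darboux
first integral. Christopher and Rousseau \cite{cr} found a second mechanism:
linearizable nodes on an invariant line can force the monodromy of the saddle to
be periodic. They conjectured that, for all $r$ and $s$, every integrable case
is accounted for by an additional invariant algebraic curve or by this monodromy
argument. The evidence comes from the cases $\min(r,s)\leq 2$, see
\cite{cmr} and \cite{gt}, and from computations for particular resonances, which
reach $r+s\leq 20$ in \cite{chw}.

In this text we treat all $r,s\geq 2$; the remaining case $\min(r,s)=1$ is
classified in \cite{cmr}. We prove that, up to rescaling of $x$ and $y$ and with
finitely many exceptions for each $(r,s)$, the origin is integrable if and only if
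$\Delta=0$ or the monodromy argument applies to one of the two axes. Exceptional
points do occur, and those in the known lists agree with the conjecture. We bound
their number and restrict their arithmetic nature, but we do not classify them. For
these points the conjecture remains open.

Section \ref{values} introduces the saddle values and Section \ref{holonomy}
recalls the monodromy argument. In Section \ref{melnikov} we compute the first
saddle value to first order along $\Delta=0$. Section \ref{modp} contains the main
new step: if $p=Krs-r-s$ is a prime larger than $r+s$, then $p$ divides the
denominator of the $K$-th saddle value exactly once, and the numerator modulo $p$ is
$\Delta^2$ times an explicit product of linear forms. The classification is stated
and proved in Section \ref{main}. Section \ref{sporadic} deals with the exceptional
points.

\section{Saddle Values}
\label{values}
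From now on $r,s\geq 2$. Let $X$ be the vector field (\ref{lv}) and put
$$
u=x^ry^s,\qquad w(i,j)=si-rj .
$$
We write $[x^iy^j]\varphi$ for a coefficient of a power series $\varphi$. We have
\begin{equation}
\label{mono}
X(x^iy^j)=x^iy^j\bigl(w(i,j)+(ai+cj)x+(bi+dj)y\bigr),
\end{equation}
and $X(\log u)=L$, where $L=(ra+sc)x+(rb+sd)y$. The monomials with $w=0$ are the
powers of $u$. Therefore there are a unique formal series $h=\sum h_{ij}x^iy^j$,
with $h_{ij}=0$ whenever $w(i,j)=0$, and unique $v_1,v_2,\ldots$ such that
\begin{equation}
\label{def}
X(\log u+h)=\sum_{k\geq 1}v_ku^k .
\end{equation}
They are computed by the recursion
\begin{equation}
\label{rec}
\begin{gathered}
g_{ij}=\bigl(a(i-1)+cj\bigr)h_{i-1,j}+\bigl(bi+d(j-1)\bigr)h_{i,j-1}+[x^iy^j]L,\\
h_{ij}=-\frac{g_{ij}}{w(i,j)}\ \hbox{ if } w(i,j)\neq 0,\qquad v_k=g_{kr,ks}.
\end{gathered}
\end{equation}
We call $v_k\in\Q[a,b,c,d]$ the $k$-th saddle value. It is homogeneous of degree
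$kr$ in $(a,c)$ and of degree $ks$ in $(b,d)$.

\begin{pro}
The origin is integrable if and only if $v_k=0$ for all $k$.
\end{pro}
\pr If all $v_k$ vanish then $ue^h$ is a formal first integral. By Theorem A of
\cite{mm} there is a holomorphic one.

Conversely, let $F$ be a non-constant holomorphic first integral with $F(0)=0$. Its
zero set consists of separatrices, and the only separatrices are the axes. Hence
$F$ is a unit times a monomial, and this monomial has $w=0$. After taking a root we
can assume that $\log F=\log u+\tilde h$ with $\tilde h(0)=0$. By subtracting a
formal series in $F$ we remove the powers of $u$ from $\tilde h$. The uniqueness in
(\ref{def}) gives $v_k=0$. \qed

\medskip
If $(a,c)=0$ or $(b,d)=0$ then $\Delta$ and all the $v_k$ vanish. The other
equations, up to rescaling of $x$ and $y$, are the points
$$
(A,B)=\Bigl(\frac ca,\frac bd\Bigr)\in\pl\times\pl .
$$
\begin{defi}\rm
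We denote by $\I\subset\pl\times\pl$ the set of equations with an integrable origin.
It is an algebraic set defined over $\Q$. Its isolated points are called sporadic.
\end{defi}

Exchanging $x$ with $y$ and replacing $X$ by $-X$ gives the symmetry
\begin{equation}
\label{sym}
(r,s;a,b,c,d)\longmapsto(s,r;-d,-c,-b,-a).
\end{equation}
It exchanges $A$ with $B$ and changes the signs of $\Delta$ and of the $v_k$.

\section{Holonomy of the Invariant Lines}
\label{holonomy}
The argument of this section is due to Christopher and Rousseau \cite{cr}. We
include it in order to fix the exact list of cases. Let
$$
E(r,s)=\Bigl\{-t\ \Big|\ t\in\Z,\ 0\leq t\leq\frac{r-2}{s}\Bigr\}\cup
\Bigl\{t-\frac rs\ \Big|\ t\in\Z,\ 2\leq t<1+\frac rs\Bigr\}.
$$
Let $S$ be a smooth separatrix of a non-degenerate singular point. The index of the
point along $S$ is the quotient $\mu$ of the other eigenvalue by the eigenvalue
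tangent to $S$.

\begin{lem}
\label{node}
Let $\mu>0$. The holonomy of $S$ around the singular point is conjugate to
multiplication by $e^{2\pi i\mu}$ in each of the following cases:
\begin{enumerate}
\item neither $\mu$ nor $1/\mu$ is an integer;
\item $\mu$ is an integer and $\mu\geq 2$;
\item there is a second smooth separatrix transverse to $S$.
\end{enumerate}
\end{lem}
\pr By the Poincar\'e-Dulac theorem, the singular point is either analytically
linearizable or analytically equivalent, up to a constant factor, to
$z_1\partial_{z_1}+(jz_2+z_1^j)\partial_{z_2}$ with an integer $j\geq 1$. The only
separatrix of the latter field is $z_1=0$, and its index is $1/j$. This is
incompatible with each of the three hypotheses. So the point is linearizable, and
we can choose the linearizing coordinates so that $S$ is an axis. \qed

\begin{pro}
\label{lines}
If $A\in E(r,s)$ or $B\in E(s,r)$ then the origin is integrable.
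\end{pro}
\pr By (\ref{sym}) we can assume that $A\in E(r,s)$. In particular $a\neq0$. The
projective line $y=0$ contains three singular points of the foliation: the origin,
the point $x=-s/a$, and the point at infinity. The second one has index $r/s+A$. In
the chart $(\xi,\eta)=(1/x,y/x)$ the foliation is given by
$$
-\xi(a+s\xi+b\eta)\partial_\xi+\eta\bigl(c-a-(r+s)\xi+(d-b)\eta\bigr)\partial_\eta .
$$
So the third point has index $1-A>0$ and falls under case 3 of Lemma \ref{node}.

If $A=-t$ then $1-A$ is an integer. The second index is the reduced fraction
$(r-st)/s$, whose numerator and denominator are at least two, and case 1 applies. If
$A=t-r/s$ then the second index is the integer $t\geq2$, and case 2 applies.

In both situations one of these two holonomies is the identity and the other one is
periodic. The product of the three holonomies is the identity, so the holonomy at the
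origin is periodic. By \cite{mm}, a saddle with periodic holonomy has a holomorphic
first integral. \qed

\section{Deformation of Darboux Foliations and the First Melnikov Function}
\label{melnikov}
A family of integrable equations which passes through an equation with a known first
integral must annihilate the first Melnikov function there. This way of restricting
components goes back to Ilyashenko \cite{ily} and was developed by Movasati
\cite{mov}. We need only the first Taylor coefficient of that function, which is
a double residue. For $a\neq0$ put
$$
f=1+\frac as\,x-\frac dr\,y,\qquad \kappa=r+sA .
$$
One checks that $X(f)=(ax+dy)f+\frac{\Delta}{rs}xy$. It follows that
\begin{equation}
\label{darboux}
X(\log u-\kappa\log f)=\Delta\,G,\qquad G=\frac ya-\frac{\kappa\,xy}{rs\,f}.
\end{equation}
When $\Delta=0$ we obtain the first integral $U=uf^{-\kappa}$. The form $\Delta$ is
bilinear in $(a,c)$ and $(b,d)$ with determinant $-rs$. Hence $\{\Delta=0\}$ is an
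irreducible curve in $\pl\times\pl$. Since $\I$ is closed, it contains the whole of
this curve.

\begin{pro}
\label{mel}
We have $v_1=\Delta R$ with $R\in\Q[a,a^{-1},b,c,d]$, and on $\Delta=0$
$$
R=-\frac{1}{r!\,s!}\Bigl(\frac as\Bigr)^{r-1}\Bigl(-\frac dr\Bigr)^{s-1}
\prod_{t=2}^{r+s-1}(\kappa-t).
$$
In particular $v_1\not\equiv0$. If $v_1$ vanishes on a line $A=A_0\neq\infty$ then
$r+sA_0\in\{2,3,\ldots,r+s-1\}$.
\end{pro}
\pr The ideal $J=(x^{r+1},y^{s+1})$ is invariant under $X$ and contains $X(u)$. By
(\ref{mono}) there are a polynomial $\varphi$ without constant term and an element
$R$, both defined over $\Q[a,a^{-1},b,c,d]$, such that
\begin{equation}
\label{obstr}
X(\varphi)+G\equiv Ru \pmod J .
\end{equation}
Then (\ref{darboux}) shows that $-\kappa\log f+\Delta\varphi$ agrees with $h$ modulo
$J$ and a multiple of $u$, and that $v_1=\Delta R$.

Now let $\Delta=0$. The polynomial $V=xyf$ satisfies $X(V)=V\,{\rm div}X$, so the
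field $X/(VU)$ has divergence zero. For a power series $\psi$ put
$$
\Lambda(\psi)=[x^{-1}y^{-1}]\frac{\psi}{VU}=[x^ry^s]\,f^{\kappa-1}\psi .
$$
Since $X(\varphi)/(VU)$ is a divergence, $\Lambda(X(\varphi))=0$. Moreover
$\Lambda(J)=0$ and $\Lambda(u)=1$. Applying $\Lambda$ to (\ref{obstr}) we get
$$
R=\frac1a[x^ry^{s-1}]f^{\kappa-1}-\frac{\kappa}{rs}[x^{r-1}y^{s-1}]f^{\kappa-2}.
$$
By the multinomial theorem the right hand side is
$$
\frac{(\kappa-1)-\kappa}{r!\,s!}\Bigl(\frac as\Bigr)^{r-1}
\Bigl(-\frac dr\Bigr)^{s-1}\prod_{t=2}^{r+s-1}(\kappa-t),
$$
which is the stated formula.

Finally, suppose that $v_1(1,b,A_0,1)=0$ for all $b$. On this line $\Delta$ has
degree one in $b$. Hence $R$ vanishes on the whole line, including the point where
$\Delta=0$. The formula at this point gives the last assertion. \qed

\section{Saddle Values Modulo a Prime}
\label{modp}
Saddle values have been computed over finite fields as an experimental tool, see
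von Bothmer \cite{bot}. There one avoids the primes which occur in the denominators.
Here we look at exactly such a prime.

\begin{defi}\rm
A prime $p$ is admissible if $p>r+s$ and $p\equiv-r-s\pmod{rs}$. For such a prime we
define $K,m,n$ by
$$
p=Krs-r-s,\qquad m=Kr-1,\qquad n=Ks-1 .
$$
\end{defi}
Since $r+s$ is prime to $rs$, there are infinitely many admissible primes. From
$2(r+s)<Krs<2p$ we get $2\leq m,n<p-1$. We also have
\begin{equation}
\label{mn}
sm=p+r,\qquad rn=p+s,\qquad mn\equiv1\pmod p .
\end{equation}
Let $\O=\Z_{(p)}[a,b,c,d]$, where $\Z_{(p)}$ is the ring of rational numbers with
denominator prime to $p$. Put
$$
\Phi=\prod_{t=0}^{m-2}(c+ta),\qquad \Psi=\prod_{t=0}^{n-2}(b+td).
$$
\begin{theo}
\label{cong}
For every admissible prime $p$ we have $p\,v_K\in\O$ and
$$
p\,v_K\equiv\frac{(-1)^n(r-s)}{r^{n+1}s^{m+1}\,m!\,n!}\ \Delta^2\,\Phi\,\Psi \pmod p .
$$
The numerical factor is non-zero modulo $p$.
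\end{theo}
The proof uses twice the fact that an exact 1-form has no residue. Over a field of
characteristic $p$, the binomial series $(1-z)^e$ is defined modulo $z^p$ for every
element $e$ of the field. It obeys the usual rules for products and for
$z\frac{d}{dz}$.

\begin{lem}
\label{res}
Let $0\leq N<p$, let $e$ be an element of a field of characteristic $p$, and put
$$
D_{N,e}=(1-z)z\frac{d}{dz}-N-ez .
$$
Then $[z^N]\,(1-z)^{e+N-1}D_{N,e}\varphi=0$ for every power series $\varphi$.
\end{lem}
\pr Modulo $z^p$ we have
$$
(1-z)^{e+N-1}D_{N,e}\varphi=\Bigl(z\frac{d}{dz}-N\Bigr)\bigl((1-z)^{e+N}\varphi\bigr),
$$
and the right hand side has no term $z^N$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{cong}:}
The value $v_K$ is computed by (\ref{rec}) inside the rectangle
$$
\Pi=\{0\leq i\leq m+1,\ 0\leq j\leq n+1\},
$$
on which $|w|\leq Krs<2p$. The integer solutions of $w=p$ are $(m+rt,1+st)$. Since
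$r,s\geq2$, the only one in $\Pi$ is $P=(m,1)$. In the same way $P'=(1,n)$ is the only
point of $\Pi$ with $w=-p$. Thus the recursion divides by a multiple of $p$ only at
$P$ and $P'$. Neither of these points precedes the other, because $m,n\geq2$. Hence
$g_P,g_{P'}\in\O$, and
$$
h_P=-g_P/p,\qquad h_{P'}=g_{P'}/p .
$$

Run the recursion in $\Pi$ with $L$ replaced by $0$, prescribing the value $1$ at $P$
and the value $0$ at $P'$. The result is a polynomial
$$
\varphi=x^m\varphi_0(y)+x^{m+1}\varphi_1(y),\qquad \varphi_0=y+\cdots,
$$
with coefficients in $\O$. Let $T=[x^{m+1}y^{n+1}]X(\varphi)\in\O$, and define $T'$ in
the same way with $P$ and $P'$ exchanged. The recursion is linear, so
$$
v_K-h_PT-h_{P'}T'\in\O .
$$
Therefore $p\,v_K\in\O$ and
\begin{equation}
\label{two}
p\,v_K\equiv-g_PT+g_{P'}T'\pmod p .
\end{equation}
We now compute $g_P$ and $T$ in the field $\Fp(a,b,c,d)$.

{\it The factor $g_P$.} Write $h=h_0(x)+yh_1(x)+\cdots$. The terms of (\ref{def})
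without $y$ give $xh_0'=-(ra+sc)x/(s+ax)$. The terms linear in $y$ give
${\cal D}h_1+S=0$, where
$$
{\cal D}=x(s+ax)\frac{d}{dx}-r+cx,\qquad
S=bxh_0'+rb+sd=s\,\frac{rb+sd+(ad-bc)x}{s+ax}.
$$
Let $\tilde h_1$ be the part of $h_1$ of degree less than $m$. Its coefficients are
in $\O$, and
\begin{equation}
\label{row}
{\cal D}\tilde h_1+S\equiv g_P\,x^m \pmod{x^{m+1}} .
\end{equation}
Put $z=-ax/s$. By (\ref{mn}) we have ${\cal D}=sD_{m,A}$ modulo $p$. A direct
calculation gives
$$
S+\frac{s(rb+sd)}{r}\,{\cal D}\Bigl(\frac1{s+ax}\Bigr)
=-\frac{s\Delta}{r}\,\frac{x}{s+ax}=\frac{s\Delta}{ra}\,\frac{z}{1-z}.
$$
We multiply (\ref{row}) by $(1-z)^{A+m-1}$ and take the coefficient of $z^m$. By Lemma
\ref{res},
\begin{equation}
\label{gp}
g_P=\Bigl(-\frac as\Bigr)^m\frac{s\Delta}{ra}\,[z^{m-1}](1-z)^{A+m-2}
=-\frac{\Delta\,\Phi}{r\,s^{m-1}(m-1)!}.
\end{equation}

{\it The factor $T$.} The corner $(m+1,n+1)$ is the only point with $w=0$ in the last
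two columns of $\Pi$, and the coefficient of $X(\varphi)$ at $P$ is $p$. So, modulo
$p$, all the coefficients of $X(\varphi)$ in $\Pi$ vanish except $T$. This time put
$z=(d/r)y$. By (\ref{mono}) and (\ref{mn}), the two columns give, modulo $y^{n+2}$,
$$
D_{1,mB}\,\varphi_0\equiv0,\qquad
-rD_{n+1,(m+1)B}\,\varphi_1+am\varphi_0+cy\varphi_0'\equiv Ty^{n+1}.
$$
Since $n+1<p$, the first equation determines $\varphi_0\equiv y(1-z)^{-1-mB}$. Hence
$$
am\varphi_0+cy\varphi_0'\equiv y(1-z)^{-2-mB}\bigl(am+c+m(cB-a)z\bigr).
$$
We multiply the second equation by $(1-z)^{(m+1)B+n}$ and take the coefficient of
$z^{n+1}$. By Lemma \ref{res},
\begin{align*}
T&=\Bigl(\frac dr\Bigr)^n[z^n]\,(1-z)^{B+n-2}\bigl(am+c+m(cB-a)z\bigr)\\
&=\Bigl(-\frac dr\Bigr)^n\frac{B(B+1)\cdots(B+n-2)}{n!}
\bigl((am+c)(B-1)-mn(cB-a)\bigr).
\end{align*}
By (\ref{mn}) the last bracket equals $\frac rs a(B-1)+a-c=\Delta/(sd)$. Thus
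\begin{equation}
\label{T}
T=\frac{(-1)^n\Delta\,\Psi}{s\,r^n\,n!}.
\end{equation}

{\it The sum.} Put $W=(-1)^n\Delta^2\Phi\Psi/(r^{n+1}s^{m+1}m!\,n!)$. By (\ref{gp})
and (\ref{T}), the first term of (\ref{two}) is $smW$. The symmetry (\ref{sym})
exchanges $P$ with $P'$ and $m$ with $n$. It sends $\Phi$ to $(-1)^{n-1}\Psi$ and
$\Psi$ to $(-1)^{m-1}\Phi$. So it preserves $W$, while it changes the sign of $v_K$.
The second term of (\ref{two}) is therefore $-rnW$. Since $sm-rn=r-s$, the formula
follows. Its numerical factor is non-zero modulo $p$ because $r,s,m,n$ and $|r-s|$ all
lie between $1$ and $p-1$. \qed

\section{Foliations with an integrable saddle}
\label{main}
We can now state the main result.

\begin{theo}
\label{classification}
Let $r,s\geq2$ be coprime. The irreducible components of $\I$ of positive dimension
are exactly the following curves:
\begin{enumerate}
\item the curve $\Delta=0$;
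\item the lines $A=A_0$ with $A_0\in E(r,s)$;
\item the lines $B=B_0$ with $B_0\in E(s,r)$.
\end{enumerate}
The number of sporadic points is at most $(rs)^C$, where $C$ is an absolute constant.
\end{theo}
In terms of the equation (\ref{lv}) this says the following. Apart from at most
$(rs)^C$ equations, counted up to rescaling, the origin is integrable if and only if
$\Delta=0$ or one of the conditions
$$
\begin{array}{ll}
c+ta=0,\quad 0\leq t\leq\frac{r-2}{s};\qquad & ra+sc=tsa,\quad 2\leq t<1+\frac rs;\\[4pt]
b+td=0,\quad 0\leq t\leq\frac{s-2}{r};\qquad & rb+sd=trd,\quad 2\leq t<1+\frac sr
\end{array}
$$
holds with an integer $t$.

The sufficiency of these conditions was known, see \cite{cr} and also
\cite{cmr}, \cite{gt}, \cite{lcl}. The new assertion is that there is no other family,
whatever the resonance. When $\min(r,s)=2$ the first saddle value is enough for this.
For instance, for $(r,s)=(3,2)$ the listed curves have the equation
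$\Delta\,c\,(2c-a)\,b=0$, which already has the bidegree of $v_1$. In general their
total bidegree is much smaller than $(r,s)$, and the other factors of $v_1$ have to be
excluded with higher saddle values. This was done by computer algebra for $r+s\leq12$
in \cite{cr} and for $r+s\leq20$ in \cite{chw}. See also \cite{wh} for the resonances
$3:-q$. In those ranges the computations give the sporadic points too, which our
theorem does not.

\medskip
\noindent{\bf Proof of Theorem \ref{classification}:}
The listed curves lie in $\I$, by (\ref{darboux}) and Proposition \ref{lines}. We will
find an admissible prime such that $v_1$ and $v_K$ have no other common curve.

Let $F\in\Z[a,b,c,d]$ be a primitive factor of $v_1$ which is irreducible over $\Q$ and
different from $\pm\Delta$. It is homogeneous in each of the pairs $(a,c)$ and $(b,d)$.
There are two cases.

{\it $F$ depends on only one pair.} By (\ref{sym}) we can assume that this pair is
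$(a,c)$. By Proposition \ref{mel} the zeros of $F$ in $\pl$ are rational. So $F$ is
linear, and it defines either the line $a=0$ or a line $A=A_0$ with
$$
\kappa=r+sA_0\in\{2,\ldots,r+s-1\}.
$$
Let $p$ be any admissible prime and suppose that $F$ divides $v_K$.

At $(a,b,c,d)=(0,b,1,1)$ we have $\Delta=-s$ and $\Phi=1$, and $\Psi$ is monic in $b$.
By Theorem \ref{cong}, $v_K(0,b,1,1)\not\equiv0$. This excludes the line $a=0$.

At $(a,b,c,d)=(1,1,A_0,0)$, which is a point of $\Z_{(p)}^4$, we have $\Delta=r$ and
$\Psi=1$. Since $v_K$ vanishes there, Theorem \ref{cong} gives $\Phi\equiv0$ modulo
$p$. Thus $p$ divides
$$
s(A_0+t)=\kappa-r+st
$$
for some $0\leq t\leq m-2$. This integer lies between $2-r>-p$ and $p+r-s-1<2p$, so it
is $0$ or $p$.
\begin{itemize}
\item If it is $0$ then $A_0=-t$, and $\kappa\geq2$ gives $t\leq(r-2)/s$.
\item If it is $p=sm-r$ then $A_0=(m-t)-r/s$ with $m-t\geq2$, and $\kappa<r+s$ gives
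$m-t<1+r/s$.
\end{itemize}
In both cases $A_0\in E(r,s)$, so $F$ defines one of the listed lines.

{\it $F$ depends on both pairs.} Write the coefficients of $F$ as a matrix, with rows
indexed by the monomials in $(a,c)$ and columns by the monomials in $(b,d)$. Rank one
would mean that $F=F_1(a,c)F_2(b,d)$ over $\Q$, which is impossible. So this matrix has a
non-zero $2\times2$ minor. Next, the substitution $b=sc+(r-s)a$, $d=ra$ parameterizes
the curve $\Delta=0$. Since $\Delta$ does not divide $F$, this substitution turns $F$
into a polynomial with a non-zero coefficient. Let $\nu_F\in\Z\setminus\{0\}$ be the
product of that minor and that coefficient.

Let $p$ be an admissible prime which does not divide $\nu_F$, and suppose that $F$
divides $v_K$. By Gauss's lemma $F$ divides $p\,v_K$ in $\O$. By Theorem \ref{cong} the
reduction $\bar F$ of $F$ modulo $p$ divides $\Delta^2\Phi\Psi$. The form $\Delta$ is
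irreducible modulo $p$, and by the choice of $p$ it does not divide $\bar F$. Hence
$\bar F$ divides $\Phi(a,c)\Psi(b,d)$, and its matrix has rank one. This contradicts the
choice of $p$. So $F$ does not divide $v_K$.

Let $\nu$ be the product of all the $\nu_F$, and let $p$ be an admissible prime which does
not divide $\nu$. We have shown that the common curves of $v_1=0$ and $v_K=0$ are the
listed ones. This proves the first assertion. After the removal of these curves, two
curves without a common component remain, of bidegrees at most $(r,s)$ and $(Kr,Ks)$.
Every sporadic point lies on both. By B\'ezout's theorem in $\pl\times\pl$ there are at most
$$
2Krs=2(p+r+s)
$$
sporadic points.

It remains to choose a small $p$. Below $C_1,C_2,C_3$ are absolute constants. By
(\ref{rec}), $v_1$ is a sum of at most $2^{r+s}$ terms. Each is a product of $r+s$ linear
forms with integer coefficients at most $r+s$, divided by fewer than $r+s$ non-zero
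integers of absolute value at most $rs$. So the primitive integer multiple of $v_1$ has
coefficients bounded by $\exp((rs)^{C_1})$. By Gelfond's inequality
(\cite{bg}, Lemma 1.6.11), the coefficients of its factors in $\Z[a,b,c,d]$ exceed this
bound by at most a factor exponential in $r+s$. It follows that the number $\omega$ of
prime divisors of $\nu\cdot(r+s)!$ is at most $(rs)^{C_2}$.

Take a prime $\ell$ with $M<\ell\leq2M$, where $M=\max(\omega+1,rs)$. There are
$\ell-1>\omega$ invertible classes modulo $rs\ell$ which reduce to $-r-s$ modulo $rs$. By
Linnik's theorem (\cite{ik}, Chapter 18) each of them contains a prime not larger than
$(rs\ell)^{C_3}$. At least one of these primes does not divide $\nu\cdot(r+s)!$. It is
admissible and gives the required bound. \qed

\section{Sporadic points}
\label{sporadic}
Theorem \ref{cong} also gives information about a single equation. The coordinates of a
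sporadic point are algebraic numbers or $\infty$, because $\I$ is defined over $\Q$.
Moreover $\Delta\neq0$ at such a point. Let $\zeta=e^{2\pi i/(rs)}$.

\begin{theo}
Let $(A,B)$ be a sporadic point of $\I$.
\begin{enumerate}
\item Either one of $A,B$ belongs to $\Q(\zeta)$, or both are of degree two over
$\Q(\zeta)$.
\item If $sA$ and $rB$ are integers, then one of the four indices
$$
\frac rs+A,\qquad 1-A,\qquad \frac sr+B,\qquad 1-B
$$
on the axes is a positive integer.
\item $A$ and $B$ cannot both be non-integral rational numbers with denominators prime to
$rs$.
\end{enumerate}
\end{theo}
\pr Normalize $(a,c)$ to $(1,A)$ or $(0,1)$, and $(d,b)$ to $(1,B)$ or $(0,1)$. Let $k$
be a Galois number field containing $\zeta,a,b,c,d$. Theorem \ref{cong} shows that, for
all but finitely many primes $\mathfrak p$ of $k$ above admissible primes $p$,
\begin{equation}
\label{alt}
\begin{array}{l}
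A\neq\infty\hbox{ and }A+t\equiv0 \pmod{\mathfrak p}\hbox{ for some }0\leq t\leq m-2,
\quad\hbox{or}\\[2pt]
B\neq\infty\hbox{ and }B+t\equiv0 \pmod{\mathfrak p}\hbox{ for some }0\leq t\leq n-2 .
\end{array}
\end{equation}

1. Let $\Gamma$ be the set of $\sigma\in{\rm Gal}(k/\Q)$ with $\sigma\zeta=\zeta^{-r-s}$.
By Chebotarev's theorem each $\sigma\in\Gamma$ is the Frobenius element of infinitely many
$\mathfrak p$, and almost all of these lie above admissible primes. The first
alternative of (\ref{alt}) implies $\sigma A\equiv A^p\equiv A$ modulo $\mathfrak p$, and
the second implies the same for $B$. One of them holds infinitely often. So $\sigma$ fixes
a finite coordinate of $(A,B)$. The proportion of $\Gamma$ which fixes $A$ is $0$ or
$1/[\Q(\zeta,A):\Q(\zeta)]$, and similarly for $B$. The proportions for the finite
coordinates add up to at least one, which gives the assertion.

2. Take a large admissible $p$. By symmetry we can assume the first alternative. Then the
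integer $sA+st$ is $0$ or $p$. In the first case $1-A=1+t\geq1$. In the second case
$r/s+A=m-t\geq2$.

3. Let $A=\alpha/D$ and $B=\beta/D'$ be reduced fractions, with $D,D'>1$ prime to $rs$.
For large $p$ the first alternative gives $\alpha+tD=jp$ with $0<j<D/s$, and
$j\equiv\alpha p^{-1}$ modulo $D$. Let $\theta(D,s)$ be the proportion of invertible
classes modulo $D$ which have a representative in $(0,D/s)$. By Dirichlet's theorem every
invertible class modulo $DD'$ contains infinitely many admissible primes. Hence (\ref{alt})
requires
$$
\theta(D,s)+\theta(D',r)\geq1 .
$$
The involution $j\mapsto D-j$ shows that each term is at most $\frac12$. So both terms are
equal to $\frac12$, and in particular $D,D'\geq3$.

The largest integer below $D/2$ which is prime to $D$ is $(D-1)/2$, $D/2-1$ or $D/2-2$,
according as $D$ is odd, $D\equiv0$ or $D\equiv2$ modulo $4$. It must be smaller than
$D/s$. For $s\geq3$ prime to $D$ this leaves only
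$$
(s,D)=(3,4),\ (3,10),\ (5,6).
$$
The same list applies to $(r,D')$ when $r\geq3$. One of $r,s$ is at least $3$, so one of
the denominators is even. Then $rs$ is odd, and $\{r,s\}=\{3,5\}$. But now one of the
denominators is $6$, which is not prime to $rs$. \qed

\medskip
\noindent{\bf Challenge:}
Is one of the four indices a positive integer at every sporadic point? To finish the
conjecture of Christopher and Rousseau one would also have to treat the points which do
have such an index. The computations in \cite{chw} suggest that this requires invariant
curves other than the three lines.

\end{document}
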